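\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\vg}{\bm{\mathfrak{g}}}
\newcommand{\vh}{\bm{\mathfrak{h}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
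\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Logarithmic Cartan geometries]{Logarithmic Cartan geometries and\\ locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the smooth quasiprojective varieties of nonzero Euler characteristic which carry a Cartan geometry with logarithmic poles and nilpotent residues at infinity.
The model can be any complex homogeneous space, and the curvature is unrestricted.
Up to finite covers, these varieties are bundles of flag varieties over finite volume quotients of bounded symmetric domains.
In particular, the only varieties of log general type with such a geometry are locally symmetric.
The proof starts from a Hirzebruch--Mumford proportionality theorem valid for all models.
\end{abstract}
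\maketitle
\tableofcontents

\section{Introduction}
Which algebraic varieties carry a holomorphic Cartan geometry?
There are answers for compact varieties and special models: Hermitian symmetric spaces \cite{KO,HM,JR} and, more generally, flag varieties \cite{McKayKE,McKay25}.
For an arbitrary model, Biswas and McKay \cite{BM} proved that all rational curves lie in the fibers of a bundle of flag varieties.
But many of the most important examples, such as moduli spaces of abelian varieties, are not compact, and their geometries have poles at infinity.
McKay \cite{McKayII} found relations among the characteristic classes of Cartan geometries.
He proposed extending the theory to meromorphic geometries and singular varieties, so as to include Mumford's proportionality theorem \cite{Mumford} for noncompact locally symmetric varieties.

We carry this out for logarithmic poles with nilpotent residues, the kind that occurs in Mumford's theorem; we call such geometries \emph{unipotent}.
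It turns out that his examples are essentially the only ones with a nonzero Chern number.
By a \emph{locally symmetric variety} we mean a quotient \(\Gamma\backslash\DD\) of a bounded symmetric domain, possibly a point, by a torsion-free lattice.

\begin{theorem}\label{thm:main}
Let \(\Mb\) be a connected smooth complex projective variety, \(D\) a divisor with simple normal crossings, possibly empty, and \(M=\Mb\setminus D\).
Suppose that \((\Mb,D)\) carries a unipotent logarithmic Cartan geometry, with any model and any curvature.
\begin{enumerate}
\item If \(K_{\Mb}+D\) is big, then it is nef, \(\chi(M)\ne0\), and \(M\) is biholomorphic to a locally symmetric variety \(\Gamma\backslash\DD\).
The model, made effective, has the Lie algebras of the compact dual of \(\DD\).
\item If \(\chi(M)\neq0\), then after a finite \'etale cover of \(\Mb\) there is a holomorphic fiber bundle \(\Mb\to\Mb'\) whose fibers are flag varieties, possibly points.
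The divisor \(D\) is the preimage of a divisor \(D'\), and the geometry, made effective, drops to a pair \((\Mb',D')\) as in (1).
So \(M\) is a bundle of flag varieties over a locally symmetric variety.
\item If \(\chi(M)=0\), then all Chern numbers of \(T_{\Mb}(-\log D)\) vanish.
\end{enumerate}
\end{theorem}

Conversely, every locally symmetric variety has a finite cover which occurs in (1), and the condition on residues cannot be omitted; see sections~\ref{sec:toroidal} and~\ref{sec:blowup}.
When \(D\) is empty and the model is a flag variety, the theorem overlaps with \cite{BM,McKayKE,McKay25}.
For other models we have not found it in the literature, even with \(D\) empty.

The proof has four steps.
A topological argument shows that a nonzero Chern number forces the model to be a flag variety.
We then remove rational curves, adapting \cite{BM} to a boundary.
Next we build a locally symmetric metric by Simpson's method \cite{Simpson88}, using Mochizuki's theorem \cite{Mochizuki}.
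Finally we prove that this metric is complete.
Uniformization of noncompact varieties from stability and Chern class equalities has been studied by Simpson \cite{Simpson88}, Yau \cite{Yau} and Deng \cite{Deng}; Deng characterizes ball quotients when \(D\) is smooth.
Our completeness argument works for every symmetric domain and every normal crossing boundary.

\section{Logarithmic Cartan geometries}
\subsection{Notation}
Throughout, \(\Mb\) is a connected compact complex manifold of dimension \(n\), \(D=\sum D_i\) is a reduced divisor with simple normal crossings, and \(M=\Mb\setminus D\).
From section~\ref{sec:curves} on, \(\Mb\) is projective.
Let
\[
T=T_{\Mb}(-\log D),\qquad \Omega=T^*,\qquad L=\det\Omega=K_{\Mb}+D.
\]
Recall that \(\int c_n(T)=\chi(M)\).
We write \(z_i\) for a local equation of \(D_i\).
The kernel of \(T_x\to T_x\Mb\) has a canonical basis \(z_i\partial/\partial z_i\), indexed by the \(i\) with \(x\in D_i\).
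Boldface letters denote associated vector bundles.

\subsection{Cartan geometries}
Let \(H\) be a closed complex subgroup of a complex Lie group \(G\), with Lie algebras \(\fh\subseteq\fg\).
A \emph{logarithmic Cartan geometry} on \((\Mb,D)\) with model \(G/H\) is a holomorphic principal \(H\)-bundle \(E\to\Mb\) with a \(\fg\)-valued \(1\)-form \(\omega\) on \(E\), having logarithmic poles along the preimage \(D_E\) of \(D\), so that
\begin{enumerate}
\item \(r_h^*\omega=\Ad_h^{-1}\omega\) for \(h\in H\),
\item \(\omega\) takes the value \(A\) on the vector field generated by \(A\in\fh\), and
\item \(\omega\colon TE(-\log D_E)\to E\times\fg\) is an isomorphism.
\end{enumerate}
See \cite{BDM,BDMo} for this notion and its variants.
The form \(\omega\) identifies \(T\) with \(\vg/\vh\).
It gives \(\vg\) a logarithmic connection, equal to \(d+\ad s^*\omega\) in the trivialization by a local section \(s\) of \(E\).
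The \emph{curvature} \(\kappa=d\omega+\frac12[\omega,\omega]\) is a section of \(\Lambda^2\Omega\otimes\vg\).

Suppose that the \(H\)-action extends to a larger group \(H'\subseteq G\), making \((E,\omega)\) a logarithmic Cartan geometry on \(E/H'\) with model \(G/H'\).
We then say that the geometry \emph{drops} to \(E/H'\).

\subsection{Residues}
Locally \(s^*\omega=\sum N_i\,dz_i/z_i+\omega'\), with \(N_i\) and \(\omega'\) holomorphic.
The restriction of \(N_i\) to \(D_i\) is a well defined section of \(\vg|_{D_i}\), the \emph{residue}.
It projects to \(z_i\partial/\partial z_i\) in \(T\), so the residues at any point are linearly independent.

The geometry is \emph{unipotent} if \(\ad N\) is nilpotent for every linear combination \(N\) of the residues at any point.
For a flat geometry the residues commute, so this just asks that each \(\ad N_i\) be nilpotent.
When \(D\) is empty there is no condition.

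\subsection{Reduced geometries}
The definitions use only \(\fg\), \(H\) and the action of \(H\) on \(\fg\), so we can forget \(G\).
Let \(\mathfrak{i}\) be the largest ideal of \(\fg\) inside \(\fh\).
The kernel \(H_1\) of \(H\to\Aut(\fg/\mathfrak{i})\) has Lie algebra \(\mathfrak{i}\), and \(\omega\) modulo \(\mathfrak{i}\) descends to \(E/H_1\).
This replacement makes the geometry \emph{effective}: \(\fh\) contains no nonzero ideal of \(\fg\), and \(H\subseteq\Aut\fg\).

Passing to a finite \'etale cover of \(\Mb\), we can also replace \(H\) by a finite index subgroup whose Zariski closure in \(\Aut\fg\) is connected.
We then call the geometry \emph{reduced}.
Neither operation affects unipotence, bigness or nefness of \(L\), or the vanishing of a Chern number.

\section{Characteristic classes}
\subsection{Nilpotent residues}
The next lemma is a case of the residue formula for Chern classes \cite{Ohtsuki}, \cite[Appendix B]{EV86}.
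We prove it because our residues need not commute.

\begin{lemma}\label{lem:residue}
Let \(V\) be a holomorphic vector bundle on \(\Mb\) with a logarithmic connection, not necessarily flat.
Suppose that every linear combination of the residues at any point is nilpotent.
Then \(\ch_p(V)=0\) in \(H^p(\Mb,\Omega^p_{\Mb})\) for all \(p>0\).
\end{lemma}
\begin{proof}
Let \(\cR=\bigoplus\OO_{D_i}t_i\), where the \(t_i\) are formal variables.
The residue sequence \(0\to\Omega^1_{\Mb}\to\Omega\to\cR\to0\) gives a morphism \(\delta\colon\cR\to\Omega^1_{\Mb}[1]\) in the derived category.
Let \(N=\sum N_it_i\in H^0(\End V\otimes\cR)\) be the residue.
Comparing the given connection with local holomorphic ones shows that the Atiyah class of \(V\) is \(\pm\delta(N)\).
Up to a constant factor, \(\ch_p(V)\) is therefore the composite
\[
\OO\xrightarrow{\ \tr N^p\ }\Sym^p\cR\xrightarrow{\ \Sym^p\delta\ }\Sym^p(\Omega^1_{\Mb}[1])=\Omega^p_{\Mb}[p],
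\]
where the symmetric powers are derived.

The complex \(\OO(-D_i)\to\OO\) resolves \(\OO_{D_i}\).
It equals each of its positive symmetric powers, because \(\OO(-D_i)\) is a line bundle placed in odd degree.
Since the \(D_i\) meet transversally, \(\Sym^p\cR\) is the ordinary sheaf
\[
\bigoplus_{|\alpha|=p}\OO_{D_\alpha}t^\alpha,\qquad D_\alpha=\bigcap_{\alpha_i>0}D_i .
\]
So the first arrow is a section of this sheaf.
Its components are the coefficients of the polynomial \(\tr(\sum t_iN_i)^p\), which vanish by hypothesis.
\end{proof}

\subsection{Hirzebruch--Mumford proportionality}
For a connected linear algebraic group \(A\), let \(I(A)\) be the graded ring of polynomials on \(\Lie A\) generated by the functions \(\tr\rho(\cdot)^p\), for algebraic representations \(\rho\).
Let \(I^+(A)\) be its part of positive degree.
The ring \(I(A)\) is the ring of invariant polynomials of a Levi subgroup, and also the cohomology ring of the classifying space of \(A\).
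A holomorphic principal \(A\)-bundle on \(\Mb\) gives a ring morphism \(I(A)\to\bigoplus H^p(\Mb,\Omega_{\Mb}^p)\), by evaluation on its Atiyah class \cite{Atiyah}.
This morphism is natural in \(A\), and computes the Chern numbers of associated bundles.

We use a theorem of H.~Cartan \cite{Cartan}, applied to maximal compact subgroups.
If \(B\subseteq A\) is a connected algebraic subgroup, then the characteristic classes of \(A\to A/B\) give an injection
\begin{equation}\label{eq:cartan}
I(B)/(I^+(A))\hookrightarrow H^*(A/B,\C),
\end{equation}
which doubles degrees.

\begin{theorem}\label{thm:prop}
Take a reduced unipotent logarithmic Cartan geometry on \((\Mb,D)\), with \(\Mb\) not necessarily K\"ahler.
Suppose that some Chern number of \(T\) is nonzero.
Then \(\fg\) is semisimple, \(H=P\) is a parabolic subgroup of its adjoint group \(G\), and \(\chi(M)\ne0\).
Every polynomial \(p\) in the Chern classes of bundles associated to \(P\)-modules satisfies
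\begin{equation}\label{eq:prop}
\int_{\Mb}p=\frac{\chi(M)}{\chi(G/P)}\int_{G/P}p .
\end{equation}
\end{theorem}
\begin{proof}
Let \(\hat H\) and \(J\) be the Zariski closures in \(\Aut\fg\) of \(H\) and of the group of inner automorphisms.
Both are connected and \(J\) is normal, so \(\hat G=\hat HJ\) is a connected algebraic group.
The form \(\ad\omega\) is a logarithmic connection on \(E\times^H\hat G\).
Linear combinations of its residues are nilpotent in every algebraic representation of \(\hat G\).
By lemma~\ref{lem:residue}, the characteristic classes of \(E\times^H\hat H\) factor through the ring
\[
Q=I(\hat H)/(I^+(\hat G)).
\]
As \(\fg/\fh\) is an \(\hat H\)-module, our hypothesis says that \(Q\) is nonzero in degree \(n\).

Let \(S\) be the quotient of \(\hat G\) by its radical, and \(B\) the image of \(\hat H\) in \(S\).
Let \(Z\) be the largest quotient torus of \(\hat G\).
The kernel of \(\hat G\to S\times Z\) has unipotent identity component.
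So a Levi subgroup of \(\hat H\) maps with finite kernel into the product of \(Z\) with a Levi subgroup of \(B\), and it maps onto the latter.
The two Levi subgroups thus have the same semisimple part, up to isogeny.
It follows that \(I(\hat H)\) is generated by the images of \(I(B)\) and \(I(Z)\).
Hence \(Q\) is a quotient of \(I(B)/(I^+(S))\), and \eqref{eq:cartan} gives
\[
H^{2n}(S/B,\C)\neq0 .
\]

Let \(\fs\) and \(\mathfrak b\) be the Lie algebras of \(S\) and \(B\).
The image of \(\Lie J\) in \(\fs\) is an ideal, so is perfect.
A Lie algebra of matrices has the same derived algebra as its algebraic hull, so this image is also the image of \(\fg\).
Therefore \(\fg/\fh\to\fs/\mathfrak b\) is onto, and \(\dim S/B\le n\).

A connected complex manifold of dimension at most \(n\) with \(H^{2n}\neq0\) is compact and has dimension \(n\).
So \(B\) is parabolic and \(\fg/\fh\cong\fs/\mathfrak b\).
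The kernel of \(\fg\to\fs\) is then an ideal inside \(\fh\), hence zero.
Thus \(\fg\) is an ideal of \(\fs\), and so is semisimple.
Consequently \(\hat G=S\) is the adjoint group \(G\) of \(\fg\).
The group \(H\) lies in the connected group \(B\) and has the same Lie algebra, so \(H=B=P\).

By \eqref{eq:cartan}, the part of \(Q\) of degree \(n\) is a line on which \(\int_{G/P}\) is nonzero.
So \(\int_{\Mb}=c\int_{G/P}\) for a constant \(c\), which is nonzero by hypothesis.
Evaluating on \(c_n(T)\) gives \(c=\chi(M)/\chi(G/P)\).
\end{proof}

\section{Rational curves}\label{sec:curves}
From now on \(\Mb\) is projective.
We use the cone and contraction theorems \cite[Theorem 3.7]{KM}, applied to \(K_{\Mb}+(1-\varepsilon)D\), and standard facts on free curves and rationally connected varieties \cite{Kollar}.

\subsection{Extremal rays}
The first paragraph of the following proof is the usual way to find an affine line in a stratum; compare \cite{LZ}.

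\begin{lemma}\label{lem:ray}
Take a unipotent logarithmic Cartan geometry for which \(\fg\) has trivial center.
Let \(R\) be an extremal ray of the cone of curves of \(\Mb\) with \(L\cdot R<0\).
Then \(D_i\cdot R=0\) for all \(i\).
Every rational curve \(f\colon\PP^1\to\Mb\) in \(R\) is free, and \(f^*\vg\) is trivial.
\end{lemma}
\begin{proof}
Let \(\pi\) be the contraction of \(R\).
Among \(\Mb\) and the components of the intersections of the \(D_i\), take a minimal one, \(W\), on which \(\pi\) is not finite.
Let \(D_W\) be the divisor cut out on \(W\) by the \(D_j\) which do not contain \(W\).
Then \(L|_W=K_W+D_W\), and \(\pi\) is finite on \(D_W\).
Pick an extremal ray \(R_W\) of \(W\) contracted by \(\pi\).
No curve of \(R_W\) lies in \(D_W\), so \(D_W\cdot R_W\ge0\) and \(K_W\cdot R_W<0\).
Take a rational curve \(C\) in \(R_W\) minimizing \(-K_W\cdot C\).
If \(D_W\cdot R_W=0\), then \(C\) misses \(D_W\).
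Otherwise \(D_W\) is ample on the fibers of the contraction of \(R_W\) and contains no curve of them, so these fibers have dimension at most one.
The Ionescu--Wi\'sniewski inequality \cite{Wis} bounds the length of a ray by one more than the fiber dimension.
So \(D_W\cdot C<-K_W\cdot C\le2\).
In both cases we can parametrize \(C\) by \(f\colon\PP^1\to W\) with \(f^{-1}(D_W)\subseteq\{\infty\}\).

Let \(m_i=D_i\cdot C\) for all \(i\), and let \(I=\{i:W\subseteq D_i\}\).
For \(i\in I\), pick a rational section \(\sigma_i\) of \(f^*\OO(-D_i)\) with divisor \(-m_i\infty\).
A local equation \(z_i\) gives a local frame \(u_i\sigma_i\) of this line bundle, where \(u_i\) is a meromorphic function with divisor \(m_i\infty\).
Write \(s^*\omega=\sum_{i\in I}N_i\,dz_i/z_i+\omega'\), with \(\omega'\) having poles only along the other \(D_j\).
The form
\[
f^*\omega'+\sum_{i\in I}f^*N_i\,\frac{du_i}{u_i}
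\]
does not depend on the \(z_i\) or on the extensions of the \(N_i\), and it transforms as a connection form when \(s\) changes.
It defines a logarithmic connection on \(f^*\vg\) whose only pole is at \(\infty\).
The residue there is \(\ad N\), where \(N=\sum m_iN_i\), summed over the \(D_i\) through \(f(\infty)\).

The monodromy is trivial, because \(\C\) is simply connected.
It is also conjugate to \(\exp(-2\pi\sqrt{-1}\ad N)\), because \(\ad N\) is nilpotent.
So \(\ad N=0\), and \(N=0\).
The residues are linearly independent, so all \(m_i\) vanish.
Thus \(D_i\cdot R=0\) for all \(i\).

Now let \(f\) be any rational curve in \(R\).
It either lies in \(D_i\) or misses it, for each \(i\).
Let \(W\) be the smallest closed stratum containing it.
The same construction gives a holomorphic connection on \(f^*\vg\), so this bundle is trivial.
Its quotients \(f^*T\) and \(f^*TW\) are globally generated.
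The normal bundle of \(W\) is a sum of bundles \(\OO(D_i)\), so is trivial on the curve.
Hence \(f^*T\Mb\) is nef, i.e.\ \(f\) is free.
\end{proof}

\begin{corollary}\label{cor:nef}
If \((\Mb,D)\) carries a unipotent logarithmic Cartan geometry and \(L\) is big, then \(L\) is nef.
\end{corollary}
\begin{proof}
Make the geometry effective.
The center \(\mathfrak z\) of \(\fg\) then meets \(\fh\) trivially, so gives a subbundle \(\bm{\mathfrak z}\subseteq T\), say of rank \(k\).
The connection on \(\vg\) restricts to a connection without poles on \(\bm{\mathfrak z}\), so \(\det\bm{\mathfrak z}\) is numerically trivial.
Therefore
\[
L\otimes\det\bm{\mathfrak z}\subseteq L\otimes\Lambda^kT=\Lambda^{n-k}\Omega
\]
is a big line bundle.
By the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV92}, line bundles in \(\Lambda^p\Omega\) have Kodaira dimension at most \(p\).
So \(k=0\).

If \(L\) is not nef, lemma~\ref{lem:ray} now gives a free rational curve on which \(L\) is negative.
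Its deformations pass through a general point, which is impossible for big \(L\).
\end{proof}

\subsection{Dropping}
When \(D\) is empty, the following is a case of the main theorem of \cite{BM}.
The vanishing of curvature along rational curves is the argument of \cite{HM,BM}.

\begin{proposition}\label{prop:drop}
Take a unipotent logarithmic Cartan geometry with model \(G/P\), where \(G\) is semisimple of adjoint type and \(P\) is parabolic.
Suppose that \(L\) is not nef.
Then the geometry drops to a unipotent geometry with model \(G/P'\), for a parabolic subgroup \(P'\supsetneq P\).
Its base \(\Mb'\) is smooth and projective, and \(D\) is the preimage of its boundary \(D'\).
\end{proposition}
\begin{proof}
Let \(\pi\) be the contraction of an extremal ray \(R\) with \(L\cdot R<0\).
By lemma~\ref{lem:ray}, \(\pi\) has fibers of positive dimension through every point, and each \(\OO(D_i)\) is pulled back by \(\pi\).
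So each \(D_i\) has local equations \(z_i\) pulled back by \(\pi\).
A general fiber \(\Phi\) lies in \(M\) and has trivial normal bundle.
It is Fano, hence rationally connected and simply connected.

On a very free rational curve \(C\) in \(\Phi\), the bundle \(T\Phi\) is ample, while \(\Omega\otimes\vg\subseteq\vg^*\otimes\vg\) lies in a trivial bundle.
So the map \(T\Phi\to\Omega\otimes\vg\) given by the curvature vanishes on \(C\), and hence
\begin{equation}\label{eq:kappa}
\kappa(T\Phi,\cdot)=0 .
\end{equation}
In particular the connection is flat on \(\Phi\).
We get a \(P\)-equivariant map \(E|_\Phi\to G\) which pulls the Maurer--Cartan form back to \(\omega\).
It induces an immersion \(\Phi\to G/P\) with the same normal bundle as \(\Phi\subseteq M\), so a trivial one.

Consequently, a vector field of \(\fg\) tangent to this immersion at one point is tangent to it everywhere.
These vector fields form a subalgebra \(\fq\).
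It contains the stabilizer algebra of each point of \(\Phi\), and spans \(T\Phi\).
So if \(e\in E|_\Phi\) maps to \(g\in G\), then \(\omega\) carries \(T_e(E|_\Phi)\) onto \(\Ad_g^{-1}\fq\), a subalgebra strictly containing \(\fp\).
Only finitely many subalgebras contain \(\fp\).
By continuity we get the same one, \(\fp'\), for all \(e\) and all general \(\Phi\).

Let \(\cT\subseteq T\) be the subbundle associated to \(\fp'/\fp\).
On a dense open set it is the tangent bundle of the fibers of \(\pi\).
So on all of \(\Mb\) it is closed under brackets, satisfies \(\kappa(\cT,\cdot)=0\) by \eqref{eq:kappa}, and is annihilated by the forms \(dz_i/z_i\).
These forms restrict to a basis of the dual of the kernel of \(T_x\to T_x\Mb\).
Hence \(\cT\) embeds in \(T\Mb\) as a subbundle.

Thus \(\cT\) is a foliation without singularities whose general leaf is compact and rationally connected.
By \cite[Corollary 2.11]{Hoering}, a consequence of Reeb stability on K\"ahler manifolds, its leaves are the fibers of a smooth morphism \(\Mb\to\Mb'\) onto a smooth projective variety.
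All fibers are rationally connected, so simply connected.
Since \(\cT\) is tangent to each \(D_i\), the divisor \(D\) is the preimage of a divisor \(D'\) with simple normal crossings.

For \(A\in\fp'\), let \(\hat A=\omega^{-1}(A)\).
These vector fields frame the fibers of \(E\to\Mb'\).
Since \(\kappa(\cT,\cdot)=0\), they satisfy
\[
\mathcal L_{\hat A}\omega=-[A,\omega],\qquad [\hat A,\hat B]=\widehat{[A,B]}.
\]
So they give each fiber of \(\Mb\to\Mb'\) a flat Cartan geometry with model \(P'/P\).
The fiber is compact and simply connected, as is \(P'/P\), so the developing map is an isomorphism.
Each fiber of \(E\to\Mb'\) is thereby identified with \(P'\), and the \(\hat A\) with the left invariant vector fields.
Hence \(E\to\Mb'\) is a principal \(P'\)-bundle, and \(\omega\) is \(P'\)-equivariant.
The residues of \(\omega\) along \(D_E\) have not changed.
\end{proof}

\section{Uniformization}\label{sec:unif}
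Until subsection~\ref{sec:proof}, take a reduced unipotent logarithmic Cartan geometry with \(L\) nef, \(\chi(M)\ne0\) and \(n>0\).
By theorem~\ref{thm:prop}, the model is a flag variety \(X=G/P\), and \(L^n\) is a nonzero multiple of \(K_X^n\).
So \(L\) is big.
Normalize slopes by
\[
\mu(\mathcal E)=\frac{n\,c_1(\mathcal E)\cdot L^{n-1}}{L^n\rk\mathcal E},
\]
so that \(\mu(T)=-1\).
Guenancia proved that \(T\) is \(\mu\)-semistable for every pair \((\Mb,D)\) with \(L\) nef and big \cite{Guenancia}; see also \cite{GT}.

\subsection{The model}
Let \(\fg=\bigoplus\fg_k\) be the usual grading, in which \(\fp=\bigoplus_{k\ge0}\fg_k\) and \(\fg_{-1}\) generates the negative part.

\begin{lemma}\label{lem:model}
We have \(\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1\), so \(X\) is a Hermitian symmetric space.
\end{lemma}
\begin{proof}
Let \(U\subseteq TX\) and \(\bm U\subseteq T\) be the subbundles associated to \((\fg_{-1}+\fp)/\fp\).
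By semistability and \eqref{eq:prop},
\[
-1\ge\mu(\bm U)=-\frac{n\,c_1(U)\cdot(-K_X)^{n-1}}{(-K_X)^n\rk U}.
\]
So the slope of \(U\) with respect to \(-K_X\) is at least that of \(TX\).
The flag variety \(X\) has a K\"ahler--Einstein metric.
For such a metric, a subbundle of \(TX\) whose slope is at least that of \(TX\) is parallel \cite[Chapter V]{Kobayashi}, hence integrable.
But \(U\) generates \(TX\) under brackets, so \(U=TX\).
\end{proof}

\subsection{Stability}
Let
\[
\cS=\cS_{-1}\oplus\cS_0\oplus\cS_1,\qquad \cS_{-1}=T,
\]
be the associated graded of \(\vg\), a bundle of graded Lie algebras.
Setting \(\theta_v=\ad v\) for \(v\in T\) gives a logarithmic Higgs field \(\theta\colon\cS\to\cS\otimes\Omega\).
It satisfies \(\theta\wedge\theta=0\) because \(\fg_{-1}\) is abelian.
The simple ideals \(\fg^j\) of \(\fg\) give a splitting \(\cS=\bigoplus\cS^j\) of Higgs bundles.
Each \(\fg^j\) is nontrivially graded, by effectivity.
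Each \(\cS^j\) has the Chern classes of \(\vg^j\), which vanish by lemma~\ref{lem:residue}.

\begin{lemma}\label{lem:linear}
Let \(U=U_{-1}\oplus U_0\oplus U_1\) be a nonzero proper graded subspace of \(\fg^j\) with \([\fg^j_{-1},U]\subseteq U\).
Then \(\dim U_1<\dim U_{-1}\).
\end{lemma}
\begin{proof}
Omit the index \(j\).
Let \(e\) be the grading element, \(B\) the Killing form, and \(\tau\) the conjugation of a compact real form with \(\tau e=-e\).
For the Hermitian product \(-B(x,\tau y)\), the grading is orthogonal and \((\ad x)^*=-\ad\tau x\).
Take an orthonormal basis \(x_a\) of \(\fg_{-1}\), and let \(A_a=\ad x_a\).
For \(y\in\fg_0\),
\[
B\Bigl(\sum[-\tau x_a,x_a],y\Bigr)=-\tr(\ad y|_{\fg_{-1}})=\tfrac12B(e,y).
\]
So \(\sum[A_a^*,A_a]=\frac12\ad e\).
Let \(\Pi\) be the orthogonal projection onto \(U\).
As each \(A_a\) preserves \(U\),
\[
\tfrac12(\dim U_1-\dim U_{-1})=\sum\tr\bigl(\Pi[A_a^*,A_a]\bigr)=-\sum\|(1-\Pi)A_a^*\Pi\|^2 .
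\]
If this vanishes, then \(U\) is invariant under \(\fg_1\) as well as \(\fg_{-1}\).
These generate the simple algebra \(\fg\), so \(U\) is an ideal, a contradiction.
\end{proof}

Perturbing a nef and big polarization to an ample one, as we do next, is a standard device; compare \cite{GKP,Deng}.

\begin{lemma}\label{lem:stable}
There is an ample class for which every Higgs bundle \(\cS^j\) is stable.
\end{lemma}
\begin{proof}
The Levi subgroup of \(P\) is reductive and acts faithfully on \(\fg_{-1}\).
So \(\cS^j_{-1},\cS^j_0,\cS^j_1\) are direct summands of \(T,\End T,\Omega\) respectively.
Tensor products of \(\mu\)-semistable bundles are \(\mu\)-semistable \cite{GKP}.
Hence \(\cS^j_p\) is \(\mu\)-semistable of slope \(p\).

Let \(\cU\subset\cS^j\) be a \(\theta\)-invariant subsheaf with \(0<\rk\cU<\rk\cS^j\).
Filter it by its intersections with the bundles \(\bigoplus_{q\ge p}\cS^j_q\).
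The associated graded is a \(\theta\)-invariant subsheaf \(\bigoplus\cU_p\) with \(\cU_p\subseteq\cS^j_p\).
By lemma~\ref{lem:linear}, applied at a general point,
\[
c_1(\cU)\cdot L^{n-1}\le\frac{L^n}{n}(\rk\cU_1-\rk\cU_{-1})\le-\frac{L^n}{n}.
\]
Fix an ample class \(A\).
Embedding \(\cS\) in a sum of copies of an ample line bundle shows that the numbers \(c_1(\cU)\cdot L^kA^{n-1-k}\) have an upper bound independent of \(\cU\).
So for small rational \(\varepsilon>0\), every such \(\cU\) has negative degree with respect to \(L+\varepsilon A\).
\end{proof}

\subsection{The metric}
A Hermitian metric on the restriction to \(M\) of a bundle \(V\) has \emph{slow growth} if, near \(D\), every local holomorphic section of \(V\) or \(V^*\) has norm \(O(\prod|z_i|^{-\varepsilon})\) for every \(\varepsilon>0\).
We use the following theorem of Mochizuki \cite[Theorem 1.4]{Mochizuki}, for the trivial parabolic structure.
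It is due to Simpson \cite{Simpson88,Simpson90} when \(D\) is empty or \(n=1\).

\begin{theorem}\label{thm:mochizuki}
Let \((V,\theta)\) be a logarithmic Higgs bundle on \((\Mb,D)\), stable for an ample class, with \(c_1(V)=0\) and \(\ch_2(V)=0\).
Then \(V|_M\) has a Hermitian metric of slow growth, unique up to a constant factor, whose Chern connection \(\nabla\) makes \(\nabla+\theta+\theta^*\) flat.
\end{theorem}

Flatness means that \(d^\nabla\theta=0\) and that the curvature of \(\nabla\) is
\begin{equation}\label{eq:curv}
R(v,\bar w)=-[\theta_v,\theta_w^*].
\end{equation}
Apply the theorem to each \(\cS^j\), and let \(h\) be the orthogonal sum of the resulting metrics.

\begin{proposition}\label{prop:metric}
The restriction of \(h\) to \(\cS_{-1}=T\) is a K\"ahler metric on \(M\), of slow growth.
It is locally isometric to a bounded symmetric domain \(\DD\) with compact dual \(X\).
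\end{proposition}
\begin{proof}
For \(|\lambda|=1\), the automorphism which acts by \(\lambda^p\) on \(\cS_p\) carries \(\theta\) to \(\lambda^{-1}\theta\), and \(h\) solves the equations for both fields.
By uniqueness this circle action scales the metric of each \(\cS^j\) by a positive character, so preserves it.
Hence the grading is orthogonal and parallel, and the metric on \(T\) has slow growth.

The Lie bracket is a holomorphic section \(b\) of \(\Hom(\cS\otimes\cS,\cS)\) with \(\theta b=0\).
By \eqref{eq:curv}, for a local holomorphic vector field \(v\) on \(M\),
\[
\partial_v\partial_{\bar v}|b|^2=|\nabla_vb|^2+|\theta_v^*b|^2 ,
\]
and \(\log|b|^2\) is plurisubharmonic on \(M\).
By slow growth, \(\log|b|^2+\varepsilon\sum\log|z_i|\) extends plurisubharmonically across \(D\) for each \(\varepsilon>0\).
Apply the maximum principle on a polydisk and let \(\varepsilon\to0\), to see that \(\log|b|^2\) is bounded above near \(D\).
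So it extends to \(\Mb\) and is constant.
Therefore \(\nabla b=0\) and \(\theta^*b=0\).

Since \(b\) is parallel, the equation \(d^\nabla\theta=0\) reads
\[
\ad(\nabla_vw-\nabla_wv-[v,w])=0
\]
for holomorphic vector fields \(v,w\), where the last bracket is that of vector fields.
So the Chern connection of \(TM\) is torsion free, and the metric is K\"ahler.
The tensor \(\theta\) is built from the bracket and the grading, so is parallel.
By \eqref{eq:curv}, \(R\) is parallel too, and the metric is locally symmetric.

Since \(\theta_v\) vanishes on \(\cS_{-1}\), the Ricci curvature is
\[
\tr R(v,\bar v)|_{\cS_{-1}}=-\|\theta_v|_{\cS_0}\|^2 .
\]
This is negative for \(v\ne0\), because \(\theta_v\) takes the grading element to \(v\).
So the local model is a bounded symmetric domain \(\DD\).

Finally, \(\theta^*b=0\) says that \(\theta_w^*\) is a derivation.
So \(\theta_w^*=\ad\sigma(w)\) for a conjugate linear isomorphism \(\sigma\colon\cS_{-1}\to\cS_1\), and \(R(v,\bar w)=-\ad[v,\sigma(w)]\).
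This identifies the complexified isometry algebra of \(\DD\) with the graded Lie algebra \(\fg\).
Hence the compact dual of \(\DD\) is \(G/P\).
\end{proof}

\subsection{Completeness}
The next result does not involve a Cartan geometry.

\begin{proposition}\label{prop:complete}
Let \(h\) be a K\"ahler metric on \(M\), locally isometric to a bounded symmetric domain \(\DD\), and of slow growth as a metric on \(T\).
Then \(h\) is complete and has finite volume.
\end{proposition}
\begin{proof}
Write \(\|R(v,\bar v)\|\) for the operator norm of the curvature acting on the holomorphic tangent space.
In the Harish-Chandra realization,
\[
\DD=\{v\in T_0\DD:\|R(v,\bar v)\|<2\},
\]
and this set is the unit ball of a norm.
Indeed \(-R(v,\bar v)\) is the Jordan triple operator \(u\mapsto\{v\bar vu\}\), and the norm is the spectral norm \cite[\S\S2--4]{Loos}.
For the unit disk, \(R(v,\bar v)=-2|v|^2\) at the origin.

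Let \(f\) be a holomorphic map from the half plane \(t=\operatorname{Im}w>0\) to \(M\).
It develops to a holomorphic map into \(\DD\), and we can move any point of the image to the origin.
The Schwarz lemma for the unit ball of a norm gives
\begin{equation}\label{eq:schwarz}
\|R(f',\overline{f'})\|\le\frac1{2t^2}.
\end{equation}

Take coordinates on a neighborhood of the polydisk \(|z_i|\le\exp(1)\), in which \(D\) is \(z_1\cdots z_k=0\).
As the Ricci curvature is negative definite and parallel, \(\|R(v,\bar v)\|\ge c|v|^2\) for a constant \(c>0\).
Applying \eqref{eq:schwarz} along each coordinate direction bounds \(h\) by a multiple of the product of the Poincar\'e metrics.
So the volume is finite.

For completeness we need a lower bound on \(h\).
Let \(\eta\) be a holomorphic section of \(\Omega\) on this chart.
We claim that, where all \(|z_i|\le1\),
\begin{equation}\label{eq:growth}
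|\eta|\le C(1+y),\qquad y=-\sum_{i\le k}\log|z_i| .
\end{equation}
Take such a point \(z\in M\), and write \(z_i=\zeta_i\exp(-a_iy)\) for \(i\le k\), with \(|\zeta_i|=1\), \(a_i\ge0\) and \(\sum a_i=1\).
Define a map of the half plane to \(M\) by
\[
f(w)=\bigl(\zeta_1\exp(a_1(1+\sqrt{-1}w)),\dots,\zeta_k\exp(a_k(1+\sqrt{-1}w)),z_{k+1},\dots,z_n\bigr).
\]
It takes \(\sqrt{-1}(1+y)\) to \(z\).
It takes the line \(t=1\) into the compact set
\[
\{|z_1|=\dots=|z_k|=1,\ |z_{k+1}|,\dots,|z_n|\le1\}\subset M,
\]
which does not depend on \(z\).

By \eqref{eq:schwarz}, \(\partial_w\partial_{\bar w}\log|\eta\circ f|^2\ge-1/(2t^2)\).
Since \(\partial_w\partial_{\bar w}\log t=-1/(4t^2)\), the function
\[
u=\log|\eta\circ f|^2-2\log t
\]
is subharmonic.
On the line \(t=1\) it is at most a constant \(C_0\) independent of \(z\).
Along \(f\) we have \(\prod_{i\le k}|z_i|=\exp(1-t)\), so slow growth makes \(u-\varepsilon t\) bounded above on \(t\ge1\) for each \(\varepsilon>0\).
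By the Phragm\'en--Lindel\"of principle, \(u\le C_0\) on \(t\ge1\).
Evaluating at \(\sqrt{-1}(1+y)\) proves \eqref{eq:growth}.

Let \(s_i\) be the canonical section of \(\OO(D_i)\), and choose smooth metrics with \(\|s_i\|\le1\).
The function \(\psi=1-\sum\log\|s_i\|\) is proper on \(M\), and is comparable to \(1+y\) in each chart.
The form \(\partial\psi\) is a smooth section of \(\Omega\) on \(\Mb\).
So \eqref{eq:growth}, on finitely many charts, gives \(|d\psi|\le C\psi\).
Thus \(\log\psi\) is a proper function with bounded gradient, and \(h\) is complete.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}\label{sec:proof}
A complete locally symmetric space is covered by its model.
So propositions~\ref{prop:metric} and~\ref{prop:complete} prove the following.
\begin{quote}
\((*)\) If a reduced unipotent geometry has \(L\) nef and \(\chi(M)\ne0\), then \(L\) is big and \(M=\Gamma\backslash\DD\) is a locally symmetric variety, where \(\DD\) is dual to the model.
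\end{quote}

Part (3) follows from theorem~\ref{thm:prop}, applied on a cover where the geometry is reduced.

For (1), corollary~\ref{cor:nef} shows that \(L\) is nef.
So \(L^n>0\), and \(\chi(M)\neq0\) by (3).
By \((*)\), a finite cover of \(M\) is a locally symmetric variety.
Hence \(M\) has universal cover \(\DD\) and finite volume.

For (2), pass to a cover on which the geometry is reduced.
By theorem~\ref{thm:prop}, the model is a flag variety \(G/P\).
Apply proposition~\ref{prop:drop} until the log canonical bundle is nef; this terminates, since the dimension falls each time.
We get a drop \(\Mb=E/P\to\Mb'=E/P'\) with fiber \(P'/P\).
The complement \(M'\) of \(D'\) satisfies \(\chi(M)=\chi(P'/P)\chi(M')\), so \(\chi(M')\ne0\).
Dividing out the simple factors of \(G\) which lie in \(P'\) makes the geometry on \(\Mb'\) reduced.
Now apply \((*)\). \qed

\section{Example: toroidal compactifications}\label{sec:toroidal}
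Let \(\DD\subset G/P\) be a bounded symmetric domain in its compact dual, and \(\Gamma\) a neat arithmetic group acting on it.
Let \(\Mb\) be a smooth projective toroidal compactification of \(M=\Gamma\backslash\DD\) whose boundary has simple normal crossings \cite{AMRT}.
The Maurer--Cartan form of \(G\) gives \(M\) a flat Cartan geometry.

Each cusp has an abelian unipotent subgroup \(U\subset G\) which acts freely on \(U\DD\cong U\times B\), for a complex manifold \(B\).
Near that cusp, \(\Mb\) is locally a partial toric compactification of \((U/(U\cap\Gamma))\times B\).
Take a local section \(s_0\) of \(G\to G/P\) over \(1\times B\).
Extend \(E\) across \(D\) by declaring \(s(u,b)=us_0(b)\) to be a holomorphic section; this is Mumford's extension \cite{Mumford}.
In toric coordinates \(u=\exp(\sum A_i\log z_i)\), with the \(A_i\) a basis of \(\Lie U\),
\[
s^*\omega=\sum\Ad_{s_0}^{-1}A_i\,\frac{dz_i}{z_i}+s_0^{-1}ds_0 .
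\]
So the geometry is logarithmic and unipotent.
Moreover \(L\) is big, being the pullback of an ample bundle on the Baily--Borel compactification \cite[Proposition 3.4]{Mumford}.
Here \eqref{eq:prop} is Mumford's proportionality theorem.

The same construction applies, after a finite cover, to nonarithmetic ball quotients, with the compactifications of \cite{Mok}.
By Margulis's arithmeticity theorem, every locally symmetric variety is finitely covered by a product of varieties of these two kinds.
Theorem~\ref{thm:main} therefore gives an algebraic characterization.

\begin{corollary}
A smooth quasiprojective variety is biholomorphic to a locally symmetric variety just when some finite unramified cover is biholomorphic to \(\Mb\setminus D\), for a projective pair \((\Mb,D)\) of log general type with a unipotent logarithmic Cartan geometry.
\end{corollary}

The geometries above are algebraic, by GAGA, and the hypotheses of theorem~\ref{thm:main}(1) survive any field automorphism of \(\C\).
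So every Galois conjugate of \(\Gamma\backslash\DD\) is a finite volume quotient of the same domain \(\DD\), compact or not.
This recovers part of a theorem of Kazhdan \cite{Kazhdan}.

\section{Example: a residue which is not nilpotent}\label{sec:blowup}
Take a compact ball quotient of dimension \(n\ge2\), with its flat projective connection.
Let \(\Mb\) be its blowup at a point and \(D\) the exceptional divisor.
Near the point, \(s^*\omega=dx\) for coordinates \(x\in\fg_{-1}=\C^n\).
In a chart of the blowup write \(x=zw\), with \(w=(1,w_2,\dots,w_n)\).
Replacing \(s\) by \(sz^{-e}\), where \(e\) is the grading element, gives
\[
s^*\omega=dw+(w-e)\frac{dz}{z}.
\]
This defines a logarithmic Cartan geometry on \((\Mb,D)\), with semisimple residue \(w-e\).
The bundle \(L\) is big.
But the universal cover of \(M\) is a ball with a discrete set removed, so is not Stein, and \(M\) is not a locally symmetric variety.
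So theorem~\ref{thm:main} needs its hypothesis on residues.

\section{Example: plane fields on \(5\)-folds}
Let \(G\) be simple and \(P\) a maximal parabolic subgroup with nonabelian nilradical.
One such model is the \(G_2\)-geometry of Cartan's plane fields on \(5\)-folds, studied in \cite{McKayII}.
Take a unipotent logarithmic geometry with this model on a projective pair with \(\chi(M)\ne0\).
By lemma~\ref{lem:model}, \(L\) is not nef.
By proposition~\ref{prop:drop}, the geometry drops to a point.
So for these models either all Chern numbers of \(T\) vanish, or else \(D\) is empty and \(\Mb=G/P\) with its standard geometry.

\section{Conclusion}
For unipotent logarithmic Cartan geometries on projective pairs, one topological invariant decides the shape of the variety: if \(\chi(M)\ne0\), then \(M\) is built from a flag variety and a locally symmetric variety.
We have not classified the varieties with \(\chi(M)=0\).
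They include semiabelian varieties and Kuga's families of abelian varieties, and we prove only that their logarithmic Chern numbers vanish.
It is natural to ask whether mixed Shimura varieties play the same role there.
Residues which are not nilpotent, as in the cone structures on moduli spaces of points on a line, also remain to be understood.

\end{document}
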